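\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{qn}[theorem]{Question}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\GG}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\mass}{\operatorname{mass}}

\begin{document}

\title{Hyperbolic regluings of arbitrary graphs of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which finite graphs of finitely generated free groups can be reglued so as to have hyperbolic fundamental group. The criterion extends to torsion-free hyperbolic vertex groups, and to regluings confined to a prescribed set of edges.
\end{abstract}

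\maketitle
\tableofcontents

\section{Introduction}

Let $\GG$ be a finite graph of finitely generated free groups. Each edge identifies two subgroups of vertex groups. If we keep these subgroups and change only the identifications, we get a \emph{regluing} of $\GG$. Ghosh and Mj \cite{GM} studied regluings of \emph{homogeneous} graphs, in which every edge group has finite index in the adjacent vertex groups. We drop homogeneity and find the only obstruction to making the fundamental group hyperbolic. The following is a special case of our main theorem.

\begin{theorem}\label{thm-free}
Let $\GG$ be a finite graph of finitely generated free groups. Form $\GG_0$ by replacing each edge group of rank at least three by the trivial group, and each edge group $\langle x,y\rangle$ of rank two by $\langle[x,y]\rangle$. Then some regluing of $\GG$ has hyperbolic fundamental group if and only if $\pi_1(\GG_0)$ has no Baumslag--Solitar subgroup. In particular, such a regluing exists whenever no edge group has rank one or two.
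\end{theorem}

Earlier constructions use high powers of independent automorphisms. Mosher \cite{Mos} and Bestvina--Feighn--Handel \cite{BFH97} obtained hyperbolic surface-by-free and free-by-free groups in this way. Min \cite{Min} treated homogeneous graphs of surface groups, and Ghosh--Mj \cite{GM} homogeneous graphs of free groups. For free-by-free groups there is further work of Dowdall--Taylor \cite{DT} and Uyanik \cite{Uy}, and Ghosh--G\"ultepe \cite{GG} characterize the tuples whose high powers give a hyperbolic extension. Outside the homogeneous setting, Ajij \cite{Aj} considers multiple ascending HNN extensions. Random graphs of free groups are also hyperbolic \cite{CW}, but there the edge subgroups themselves are generic. In Theorem \ref{thm-free} they are prescribed, and their conjugates may intersect in any way.

The main theorem also allows some of the gluing maps to be frozen. This gives new information even for group extensions.

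\begin{cor}\label{cor-ext}
Let $H$ be a free group of finite rank at least three, or a closed orientable surface group of genus at least two. If $\phi_1,\dots,\phi_k\in\operatorname{Aut}(H)$ define a hyperbolic group $H\rtimes F_k$, then there is $\phi_{k+1}$ such that $\phi_1,\dots,\phi_{k+1}$ define a hyperbolic group $H\rtimes F_{k+1}$.
\end{cor}

Here the given automorphisms are not replaced by powers, and no irreducibility is assumed. We leave the following open.

\begin{qn}
When does a hyperbolic regluing exist if the edge groups to be reglued are arbitrary torsion-free hyperbolic groups?
\end{qn}

\subsection{Regluing}
A \emph{graph of hyperbolic groups} $\GG$ will mean a finite connected graph together with:
\begin{enumerate}
\item a torsion-free hyperbolic group $G_v$ for each vertex $v$;
\item a quasiconvex subgroup $H_e\le G_{o(e)}$ for each oriented edge $e$, where $o(e)$ is the origin of $e$;
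\item isomorphisms $\theta_e:H_e\to H_{\bar e}$ with $\theta_{\bar e}=\theta_e^{-1}$, where $\bar e$ is the reverse of $e$.
\end{enumerate}
The edge relations are $e^{-1}he=\theta_e(h)$. We call $\GG$ \emph{hyperbolic} if $\pi_1(\GG)$ is. An automorphism is \emph{hyperbolic} if its mapping torus is; for free groups this means atoroidal \cite{BF,Br}. A \emph{surface group} is the fundamental group of a closed orientable surface of genus at least two. Sets of edges are taken to be closed under reversal.

\begin{defn}
A \emph{regluing of $\GG$ along} a set $S$ of edges is obtained by replacing each $\theta_e$, $e\in S$, by $\theta_e\phi_e$. Here $\phi_e\in\operatorname{Aut}(H_e)$ and $\phi_{\bar e}=\theta_e\phi_e^{-1}\theta_e^{-1}$. We call $\{\phi_e\}$ a \emph{regluing tuple}.
\end{defn}

By a theorem of Nielsen \cite{Ni}, every automorphism of the free group on $x,y$ sends $[x,y]$ to a conjugate of $[x,y]^{\pm1}$. So the following subgroup is well defined up to conjugacy.

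\begin{defn}
Let $H$ be a finitely generated free group or a surface group. Its \emph{core} is $H$ if $H$ is cyclic, is $\langle[x,y]\rangle$ if $H$ is free on $x,y$, and is trivial otherwise.

Suppose that $H_e$ is a free or surface group for every $e\in S$. Choose cores $C_e\le H_e$ with $\theta_e(C_e)=C_{\bar e}$. We write $\GG_S$ for the graph of groups obtained by replacing $H_e$ by $C_e$ for all $e\in S$.
\end{defn}

Our main theorem is as follows.

\begin{theorem}\label{thm-main}
Let $\GG$ be a graph of hyperbolic groups, and let $S$ be a set of edges whose groups are free or surface groups. Then $\GG$ has a hyperbolic regluing along $S$ if and only if $\GG_S$ is hyperbolic. In that case the regluing tuple can be chosen so that $\phi_e$ is hyperbolic whenever $C_e$ is trivial.
\end{theorem}

The regluings we construct are made from two large twists on each edge. We also strengthen the theorem of Ghosh and Mj on powers of a given tuple. For this we introduce \emph{weak independence} (Definition \ref{def-ind}). For free edge groups it holds as soon as, at each vertex of the Bass--Serre tree, the repelling laminations attached to distinct outgoing edges have no leaf in common. Independence in \cite{GM} asks for more: it involves the attracting laminations too, and it forbids common endpoints.

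\begin{theorem}\label{thm-powers}
Let $\GG$ be a graph of hyperbolic groups, and let $\{\phi_e\}$ be a weakly independent regluing tuple of hyperbolic automorphisms, indexed by all edges. There is $n_0$ such that the regluing by $\{\phi_e^{n_e}\}$ is hyperbolic whenever all $n_e=n_{\bar e}$ are at least $n_0$.
\end{theorem}

This contains the main theorem of \cite{GM}; see Remark \ref{rmk-compare}.

\section{Preliminaries on annuli and currents}

\noindent\textbf{Lines and lengths:}
Let $H$ be a torsion-free hyperbolic group. A \emph{line} is an unordered pair of distinct points of $\partial H$, and $\partial^2H$ is the space of lines. For $g\ne1$, let $\ell_g$ be its pair of fixed points, and let $|g|=\lim d(1,g^n)/n>0$ be its translation length. Unless stated otherwise, an element of a vertex group is measured in a fixed word metric on that group. Changing the word metric, or passing to a quasiconvex subgroup, changes lengths by a bounded factor. We use the following standard facts (see \cite{BH,GMRS}).
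\begin{itemize}
\item[(H1)] The stabilizer $E(g)$ of $\ell_g$ is the unique maximal cyclic subgroup containing $g$. Lines $\ell_g,\ell_h$ with a common endpoint are equal. For fixed $g$ and $R$, geodesics representing distinct translates of $\ell_g$ stay $R$-close only for a bounded length.
\item[(H2)] If $A,B\le H$ are quasiconvex, then so is $A\cap B$, and $\partial(A\cap B)=\partial A\cap\partial B$. Only finitely many double cosets $AuB$ satisfy $A\cap uBu^{-1}\ne1$.
\end{itemize}
Two nontrivial elements are \emph{commensurable} if they have conjugate nontrivial powers.

\medskip
\noindent\textbf{Turns and annuli:}
A \emph{turn} of $\GG$ at $v$ is a triple $t=(e,u,e')$ with $o(e)=o(e')=v$ and $u\in G_v$, such that
\[K_t:=H_e\cap uH_{e'}u^{-1}\ne1,\qquad\text{and}\qquad u\notin H_e\ \text{ if } e=e'.\]
Let $p_t:K_t\to H_e$ be the inclusion, and define $q_t:K_t\to H_{e'}$ by $q_t(k)=u^{-1}ku$. Regluing does not change the turns.

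A \emph{chain} over an interval $I\subset\Z$ is a sequence of turns $t_i=(\bar e_i,u_i,e_{i+1})$, $i\in I$. We write $K_i,p_i,q_i$ for $K_{t_i},p_{t_i},q_{t_i}$.

\begin{defn}
An \emph{annulus} over $I$ is a chain together with elements $1\ne k_i\in K_i$ such that, whenever $i-1,i\in I$, the element $\theta_{e_i}q_{i-1}(k_{i-1})$ is conjugate in $H_{\bar e_i}$ to $k_i^{\pm1}$. Its \emph{widths} are the numbers $l_i=|k_i|$.
\end{defn}

We may invert any $k_i$. We may also replace $(u_i,k_i)$ by $(hu_ih',hk_ih^{-1})$, where $h\in H_{\bar e_i}$ and $h'\in H_{e_{i+1}}$; this conjugates $q_i(k_i)$ by $h'^{-1}$. These \emph{moves} take annuli to annuli with the same widths. By (H2), they can be used to put all the turns in a fixed finite set.

Alternatively, the moves can be used to arrange that $\theta_{e_i}q_{i-1}(k_{i-1})=k_i$ throughout. The word $e_mu_me_{m+1}\cdots u_ne_{n+1}$ is reduced, by the definition of a turn. So an annulus over $[m,n]$ gives a nontrivial $g\in\pi_1(\GG)$ fixing a geodesic $v_{m-1},\dots,v_{n+1}$ of the Bass--Serre tree $T$, and conversely. The width $l_i$ is the translation length $|g|_{v_i}$ of $g$ in the stabilizer of $v_i$.

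\medskip
\noindent\textbf{Flaring:}
Realize $\GG$ by a graph of finite presentation complexes. Let $X\to T$ be its universal cover, with vertex spaces $X_v$. An essential \emph{hallway} of length $2M$ has geodesic rungs $[x_i,y_i]\subset X_{v_i}$, where $v_{-M},\dots,v_M$ is a geodesic of $T$. It is \emph{$\rho$-thin} if corresponding points of consecutive rungs are within distance $\rho$.

The Bestvina--Feighn combination theorem \cite{BF,BFadd} says that $\GG$ is hyperbolic if some $M$ has the following property: for every $\rho$, each $\rho$-thin essential hallway of length $2M$ with sufficiently long middle rung has an end rung at least twice as long as the middle one.

The next proposition restates this theorem and Gersten's converse \cite[Corollary 6.7]{Ge} in terms of widths. For group extensions, a similar reduction to conjugacy classes is made in \cite{BFH97,DT}.

\begin{prop}[Flaring of widths]\label{prop-flare}
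For a graph of hyperbolic groups $\GG$, the following are equivalent.
\begin{enumerate}
\item $\GG$ is hyperbolic.
\item There is $C$ such that every annulus over a finite interval $[m,n]$ satisfies $\sum_{i=m}^n l_i\le C(l_m+l_n)$.
\item There is $m\ge1$ such that no annulus over $[-m,m]$ has $l_i\le2l_0$ for all $i$.
\end{enumerate}
If these hold, then with $\lambda=1+1/C$ every annulus over any interval $[-n,n]$ satisfies
\begin{equation}\label{eq-exp}
\lambda^nl_0\le C(l_{-n}+l_n).
\end{equation}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$. Let $g$ and $v_m,\dots,v_n$ come from the annulus. Choose an edge path $\gamma$ from $X_{v_m}$ to $X_{v_n}$ whose projection to $T$ does not backtrack. Join the endpoints of $\gamma$ to those of $g^N\gamma$ by geodesics in $X_{v_m}$ and $X_{v_n}$. The resulting loop has length $N(l_m+l_n)+o(N)$. It bounds a van Kampen diagram whose area is at most a fixed multiple of this length.

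Consider the edge $[v_i,v_{i+1}]$ of $T$. The loop has exactly two $1$-cells over it, and so does each $2$-cell over it. These two $1$-cells of the loop are therefore joined by a corridor of such $2$-cells. One side of the corridor is a path in $X_{v_i}$ from some vertex $x$ to $g^Nx$, which has length at least $Nl_i$. So the area of the corridor is at least a fixed positive multiple of $Nl_i$. Corridors over different edges share no $2$-cell. Summing over $i$ and letting $N\to\infty$ gives (2).

$(2)\Rightarrow(3)$. Put $\Sigma_n=\sum_{|i|\le n}l_i$. For $n\ge1$,
\[\Sigma_{n-1}\le\Sigma_n\le C(l_{-n}+l_n)=C(\Sigma_n-\Sigma_{n-1}).\]
Hence $\Sigma_n\ge\lambda^nl_0$. This gives \eqref{eq-exp}, and (3) follows.

$(3)\Rightarrow(1)$. Let $g\ne1$ fix a geodesic $\sigma=(v_{-M},\dots,v_M)$. By quasiconvexity, consecutive lengths $|g|_{v_i}$ differ by at most a fixed factor $B$. By (3), from any index with $|i|<M-m$ we can move a distance at most $m$ and more than double the length. Starting at $0$, we arrive within $m$ of an end after at least $M/m-1$ such steps. So the length at that end is at least $B^{-m}2^{M/m-1}|g|_{v_0}$. We can therefore fix $M$ so that, for all such $g$ and $\sigma$,
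\begin{equation}\label{eq-three}
\max\{|g|_{v_{-M}},|g|_{v_M}\}\ge3|g|_{v_0}.
\end{equation}

Fix $\rho$. We claim that there is $D$ with the following property. For each $\rho$-thin hallway over a geodesic $\sigma$ of length $2M$, some $g$ in the pointwise stabilizer $G_\sigma$ satisfies
\[\bigl|\,d_{X_{v_i}}(x_i,y_i)-|g|_{v_i}\bigr|\le D\quad\text{for all }i.\]
Given this, \eqref{eq-three} shows that hallways with middle rung longer than $4D$ flare, and the combination theorem gives (1).

Increasing $\rho$, we may assume that the $x_i,y_i$ are vertices. Call a sequence of vertices $z_i\in X_{v_i}$ with $d(z_i,z_{i+1})\le\rho$ a section over $\sigma$. Since $X$ is locally finite and cocompact, there are finitely many $\pi_1(\GG)$-orbits of sections. It thus suffices to treat one $\sigma$, and the sections over $\sigma$ fall into finitely many $G_\sigma$-orbits. Fix one section $(z_i)$. After translating the hallway, there is $g_0\in G_\sigma$ such that $x_i$ and $y_i$ are boundedly close in $X_{v_i}$ to $z_i$ and $g_0z_i$ respectively.

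By (H2) and induction on the length of $\sigma$, the group $G_\sigma$ is quasiconvex in the stabilizer of each $v_i$, and so is hyperbolic. There is a finite set $F\subset G_\sigma$, independent of $g_0$, such that some $g\in g_0F$ is either trivial or has its powers lying in order on a uniform quasigeodesic. If $G_\sigma$ is cyclic, take $F=\{1\}$. Otherwise take high powers $f_1,f_2,f_3$ of three elements with distinct lines. For some $r$, both Gromov products $(g_0^{-1},f_r)_1$ and $(f_r^{-1},g_0)_1$ are bounded independently of $g_0$ and of the powers. Then $g=g_0f_r$ works for all long $g_0$, by the local-to-global principle. The inverses of the finitely many short $g_0$ are added to $F$.

The orbit maps $G_\sigma\to X_{v_i}$ are quasi-isometric embeddings. By stability of quasigeodesics, $d_{X_{v_i}}(z_i,gz_i)-|g|_{v_i}$ is bounded. This proves the claim.
\end{proof}

\noindent\textbf{Currents:}
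A \emph{current} on $H$ is an $H$-invariant Radon measure on $\partial^2H$; see Bonahon \cite{Bo91}. Currents carry the weak-$*$ topology. The \emph{counting current} of $h\ne1$ is
\[\eta_h=\sum_{x\in H/\langle h\rangle}\delta_{x\ell_h}.\]
It depends only on the conjugacy class of $h$, and $\eta_{h^n}=|n|\eta_h$. Put $\eta_1=0$. We call a current \emph{rational} if it is a finite nonnegative combination of counting currents. Rational currents are dense \cite{Bo91}.

Fix a compactly supported continuous function $f\ge0$ on $\partial^2H$ that is at least $1$ on the lines passing through a large ball, and put $\|\mu\|=\int f\,d\mu$. This is continuous and additive in $\mu$, and vanishes only at $\mu=0$. Bounded sequences of currents have convergent subsequences. The ratio $\|\eta_h\|/|h|$ lies between two positive constants.

An embedding $\iota:K\to H$ with quasiconvex image induces the map
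\[\iota_*\mu=\sum_{x\in H/\iota K}x_*(\partial\iota)_*\mu .\]
A compact set of lines meets $x\,\partial^2(\iota K)$ for only finitely many cosets. Hence $\iota_*$ is well defined and continuous. It satisfies $\iota_*\eta_k=\eta_{\iota(k)}$ and $\iota_*\mu\ge(\partial\iota)_*\mu$.

Moreover, \emph{if $\iota_*\mu$ is rational, then so is $\mu$}. Indeed, the support of $\mu$ is then locally finite, so it consists of finitely many $K$-orbits. By (H2), each of its lines is $\ell_k$ for some $k\in K$.

\begin{lemma}[Decomposition into annuli]\label{lem-dec}
Given a chain over $[m,n]$, let $\mu_i$ be rational currents on the groups $K_i$ such that
\begin{equation}\label{eq-match}
(\theta_{e_i}q_{i-1})_*\mu_{i-1}=(p_i)_*\mu_i
\end{equation}
for $m<i\le n$. Then there are finitely many annuli $(k_i^s)_i$ on this chain, and weights $w_s>0$, such that $\mu_i=\sum_sw_s\eta_{k_i^s}$ for all $i$.
\end{lemma}

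\begin{proof}
Induct on the total number of orbits of atoms. If there is an atom, then \eqref{eq-match} lets us extend it in both directions to a sequence of atoms $\ell_{k_i}$ of $\mu_i$ such that $\theta_{e_i}q_{i-1}(k_{i-1})$ and $k_i$ are commensurable in $H_{\bar e_i}$. Replacing the $k_i$ by suitable powers gives an annulus. Let $w$ be the largest number for which all the measures $\mu_i-w\eta_{k_i}$ are nonnegative. These currents satisfy \eqref{eq-match} and have fewer orbits of atoms in total.
\end{proof}

\section{Twisting, independence and stretching}

\subsection{Twisting}
Call an element of a nonabelian free group \emph{simple} if it belongs to a basis. Call an element of a surface group \emph{simple} if it represents a nonseparating simple closed curve. In either case the automorphism group is transitive on simple elements.

Pairs of filling twists were used by Thurston \cite{Th} to construct pseudo-Anosov maps, and by Clay and Pettet \cite{CP} to construct atoroidal automorphisms. We borrow this idea. What we need to know is which currents can survive at the two ends of a very large product of twists.

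\begin{prop}[Two twists]\label{prop-twist}
Let $H$ be a nonabelian free group of finite rank or a surface group, with core $\langle c\rangle$, where possibly $c=1$. There are simple elements $a,b\in H$ and automorphisms $\alpha,\beta$ of $H$ with the following property. Suppose that $\mu^j=w_j\eta_{h_j}$ with $w_j>0$, that $N_j\to\infty$, and that
\[\alpha^{N_j}_*\mu^j\to\nu,\qquad\beta^{N_j}_*\mu^j\to\nu'.\]
Then there are $r,s,s'\ge0$ such that $\nu=r\eta_c+s\eta_a$ and $\nu'=r\eta_c+s'\eta_b$.
\end{prop}

\begin{proof}
It suffices to show, under the extra assumption $\mu^j\to\mu$, that
\begin{equation}\label{eq-twist}
\mu=r\eta_c,\qquad\nu=\mu+s\eta_a,\qquad\nu'=\mu+s'\eta_b.
\end{equation}
Indeed, if $\|\mu^j\|$ were unbounded, we could normalize and pass to a subsequence to get $\mu\ne0$ and $\nu=\nu'=0$, contradicting \eqref{eq-twist}. So a subsequence of $\mu^j$ converges.

\smallskip
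\emph{Free groups.} Choose a basis $a,x_2,\dots,x_n$, and let $Y=\{x_2^{\pm1},\dots,x_n^{\pm1}\}$. Choose an injection $d:Y\to\Z$ and define
\[\alpha(a)=a,\qquad\alpha(y)=a^{d(y)}\,y\,a^{-d(y^{-1})}\quad(y\in Y).\]
The formula is compatible with inversion and defines an automorphism. Define $\beta$ in the same way from a second basis $b,z_2,\dots,z_n$. If $n=2$, take $(b,z_2)=(x_2,a)$. If $n\ge3$, take any basis with $b=x_2x_3$.

For a reduced word $w$ in the first basis, let $\Cyl(w)$ be the compact open set of lines containing the segment $[1,w]$ of the Cayley tree. Then $\eta_h(\Cyl(w))$ counts the occurrences of $w^{\pm1}$ in the cyclic word $h$. Call a word $ya^my'$ \emph{twisted} if $y,y'\in Y$, $m\in\Z$ and $y'\ne y^{-1}$. Let $\tau(h)$ be the number of occurrences of twisted words in the cyclic word $h$.

Powers of $a$ are fixed by $\alpha$. Any other reduced cyclic word has the form $h=y_1a^{m_1}\cdots y_ka^{m_k}$ with $y_i\in Y$. The reduced cyclic word $\alpha^N(h)$ has the same letters $y_i$, with $m_i$ replaced by
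\[m_i+N\bigl(d(y_{i+1})-d(y_i^{-1})\bigr).\]
So exactly $\tau(h)$ exponents change, each by at least $N$. With lengths measured in this basis,
\[N\tau(h)\le|h|+|\alpha^N(h)|.\]
It follows that $w_j\tau(h_j)\to0$. This has two consequences.

First, let $w$ be a word containing a letter of $Y$. Whether $w$ occurs with its first $Y$-letter at $y_i$ depends only on the sequence of $Y$-letters and on a bounded number of exponents near position $i$. Hence
\[\bigl|\eta_{\alpha^N(h)}(\Cyl(w))-\eta_h(\Cyl(w))\bigr|\le C_w\tau(h),\]
with $C_w$ independent of $N$ and $h$. Thus $\nu$ and $\mu$ agree on all translates of such cylinders, and so they agree on the complement of the orbit $H\ell_a$. In the same way $\nu'$ and $\mu$ agree off $H\ell_b$.

Second, no line in the support of $\mu$ contains a twisted word. The $Y$-letters along such a line therefore alternate between $x_i$ and $x_i^{-1}$, for a single $i$. The analogous statement holds in the second basis.

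If $n=2$, this says that the letters $a^{\pm1}$ alternate in sign, and so do the letters $b^{\pm1}$. The only such reduced bi-infinite words are the periodic words on $[a,b]^{\pm1}$. So $\mu=r\eta_c$.

If $n\ge3$, a line in the support of $\mu$ has its endpoints in $\partial P\cap\partial P'$. Here $P$ is a conjugate of some $\langle a,x_iax_i^{-1}\rangle$, and $P'$ is a conjugate of some $\langle b,z_kbz_k^{-1}\rangle$. By (H2) there is $1\ne g\in P\cap P'$. Let $A\ge P$ and $B\ge P'$ be the corresponding conjugates of the free factors $\langle a,x_i\rangle$ and $\langle b,z_k\rangle$. They are distinct, because the homology class $[b]$ is not in the span of $[a]$ and $[x_i]$. By the Kurosh subgroup theorem, $A\cap B$ is a free factor of both, so it is a free factor of $H$ of rank one. Hence $[g]\ne0$. But $[g]\in\Z[a]\cap\Z[b]=0$. This contradiction shows that $\mu=0$.

In both cases $\mu$ gives no mass to $H\ell_a$ or $H\ell_b$, and \eqref{eq-twist} follows.

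\smallskip
\emph{Surface groups.} Let $a,b$ be nonseparating simple closed geodesics that fill, and let $\alpha,\beta$ be induced by the Dehn twists about them. The intersection number $i$ extends to a continuous bilinear function on currents, invariant under mapping classes, and measured laminations embed in the space of currents \cite{Bo88}. Also $N^{-1}\alpha_*^{-N}\eta_b\to i(a,b)\eta_a$ as measured laminations \cite{FLP}. Therefore
\[i(a,b)\,i(\mu,\eta_a)=\lim_j N_j^{-1}\,i(\alpha_*^{N_j}\mu^j,\eta_b)=0.\]
Similarly $i(\mu,\eta_b)=0$. Every complete geodesic crosses $a$ or $b$ transversely, so $\mu=0$.

If a closed geodesic $\gamma$ is equal to $a$ or disjoint from it, then $\alpha$ fixes its class, and so $i(\nu,\eta_\gamma)=\lim i(\mu^j,\eta_\gamma)=0$. These curves fill the complement of $a$, so the only complete geodesic crossing none of them is $a$. Hence $\nu=s\eta_a$, and likewise $\nu'=s'\eta_b$.
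\end{proof}

The next lemma will put the twisting elements in general position. It is a standard small cancellation argument; compare \cite{Ol}.

\begin{lemma}[General position]\label{lem-gen}
Let $x,y$ be noncommuting elements of a torsion-free hyperbolic group $\Gamma$, and let $Z\subset\Gamma\setminus\{1\}$ be finite. For all large $k$, the element $xy^k$ is not a proper power and is not commensurable with any element of $Z$.
\end{lemma}

\begin{proof}
Put $g=xy^k$. Since $x\notin E(y)$, the lines $\ell_y$ and $x\ell_y$ have no common endpoint. So for large $k$ the long segments $g^j[x,g]$, joined by the short segments $g^j[1,x]$, form a quasigeodesic with constants independent of $k$. In particular $|g|\to\infty$. The segment $g^j[x,g]$ runs uniformly close to the line $g^jx\ell_y$.

Suppose $g=z^d$ with $d\ge2$. Then $z$ fixes the ends of this quasigeodesic. So $z[x,g]$ runs uniformly close to some $g^j[x,g]$ for a length that tends to infinity with $k$. For large $k$, (H1) gives $zx\ell_y=g^jx\ell_y$. Thus the nontrivial element $z^{1-jd}$ lies in $xE(y)x^{-1}$, and hence so does $g$. Then $y^kx=x^{-1}gx\in E(y)$, a contradiction.

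Finally, if $g$ is not a proper power and is commensurable with $z\in Z$, then $g$ is conjugate to a generator of $E(z)$. This bounds $|g|$, and so it fails for large $k$.
\end{proof}

\subsection{Independence and stretching}
This subsection is needed only for Theorem \ref{thm-powers}. The use of currents to prove stretching estimates follows \cite{KL,Uy}. Say that an automorphism $\phi$ \emph{contracts} a current $\mu$ if $\|\phi^i_*\mu\|\to0$ exponentially fast as $i\to+\infty$.

\begin{defn}\label{def-ind}
A regluing tuple $\{\phi_e\}$ is \emph{weakly independent at the turn} $t=(e,u,e')$ if there is no nonzero current $\mu$ on $K_t$ such that $\phi_e$ contracts $(p_t)_*\mu$ and $\phi_{e'}$ contracts $(q_t)_*\mu$. It is \emph{weakly independent} if this holds at every turn.
\end{defn}

The next statement replaces the 3-out-of-4 stretch lemmas of \cite{Mos,Min,GM}. It also shows that weak independence is exactly the hypothesis needed for stretching at a turn.

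\begin{prop}[Stretching]\label{prop-stretch}
A tuple of hyperbolic automorphisms is weakly independent at $t=(e,u,e')$ if and only if for every $L$ there is $n_0$ such that
\[|\phi_e^n\,p_t(k)|+|\phi_{e'}^{n'}q_t(k)|\ge L|k|\qquad\text{for all }k\in K_t\text{ and }n,n'\ge n_0.\]
\end{prop}

\begin{proof}
Let $\phi$ be hyperbolic and $h\ne1$. The sequence $\phi^i(h)$ is an annulus for the mapping torus. By \eqref{eq-exp}, $\lambda^i|\phi^i(h)|\le C(|h|+|\phi^{2i}(h)|)$. Bounding the last term by Proposition \ref{prop-flare}(2), we get a constant $C'$ with
\begin{equation}\label{eq-decay}
|\phi^i(h)|\le C'\lambda^{-i}\bigl(|h|+|\phi^n(h)|\bigr)\qquad(0\le2i\le n).
\end{equation}

Suppose that stretching fails for some $L$, along elements $k_j$ and exponents $n_j,n'_j\to\infty$. A subsequence of $\mu^j=\eta_{k_j}/|k_j|$ converges to a current $\mu\ne0$ on $K_t$. By \eqref{eq-decay}, $\|(\phi_e^ip_t)_*\mu^j\|\le C''\lambda^{-i}$ whenever $2i\le n_j$, with $C''$ independent of $i$ and $j$. Letting $j\to\infty$ shows that $\phi_e$ contracts $(p_t)_*\mu$. In the same way $\phi_{e'}$ contracts $(q_t)_*\mu$. So weak independence fails.

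Conversely, stretching gives $\|(\phi_e^np_t)_*\mu\|+\|(\phi_{e'}^nq_t)_*\mu\|\ge\|\mu\|$ for all large $n$ and all counting currents $\mu$. By additivity and density the inequality holds for all currents, and weak independence follows.
\end{proof}

For an automorphism $\phi$ of a free group $H$, let $\Lambda^-(\phi)\subset\partial^2H$ be the set of lifts of leaves of the attracting laminations of $\phi^{-1}$. There are finitely many such laminations \cite{BFH00}, so this set is closed.

\begin{lemma}[Support of a contracted current]\label{lem-supp}
If $H$ is free and $\phi$ contracts $\mu$, then $\mu$ is supported on $\Lambda^-(\phi)$.
\end{lemma}

\begin{proof}
We use the following from \cite[Section 3.1]{BFH00}. After passing to a power, $\phi^{-1}$ is represented by a relative train track map $f$ whose exponentially growing strata are aperiodic. If $E$ is an edge of such a stratum, then every \emph{tile} $f^k_\#(E)$ is a subpath of a leaf of an attracting lamination of $\phi^{-1}$.

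There is a polynomial $P$ such that, for every edge $E$, the path $f^j_\#(E)$ is obtained by tightening a concatenation of at most $P(j)$ edges and tiles. To see this, let $n_r(j)$ be the number of pieces needed for edges of the $r$-th stratum. For an exponentially growing stratum $n_r(j)=1$. In any other stratum, $f(E)$ contains at most one edge of the same height as $E$. Hence
\[n_r(j)\le n_r(j-1)+\mathrm{const}\cdot\max_{s<r}n_s(j-1),\]
and induction on $r$ gives the bound.

A line outside $\Lambda^-(\phi)$ contains a segment $w$, with at least two edges, that occurs in no tile in either direction. Write $h=\phi^{-j}(\phi^j(h))$. The circuit representing $h$ is then a concatenation of at most $\mathrm{const}\cdot P(j)|\phi^j(h)|$ edges and subpaths of tiles. Every occurrence of $w^{\pm1}$ straddles one of the junctions. If $\Cyl(w)$ is the set of lines containing $w$, it follows that
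\[\eta_h(\Cyl(w))\le C_wP(j)\,\|\phi^j_*\eta_h\|.\]
By density the same inequality holds for $\mu$. Letting $j\to\infty$ gives $\mu(\Cyl(w))=0$.
\end{proof}

\begin{rmk}\label{rmk-compare}
Suppose the edge groups are free. By Lemma \ref{lem-supp}, weak independence holds if
\[\Lambda^-(\phi_e)\cap u\Lambda^-(\phi_{e'})=\emptyset\quad\text{in }\partial^2G_{o(e)}\]
for every turn $(e,u,e')$. In the definition of independence in \cite{GM}, condition (A) gives this for $e=e'$ and condition (B) gives it for $e\ne e'$. So Theorem \ref{thm-powers} contains the main theorem of that paper.

The hypothesis is strictly weaker even for homogeneous graphs. Take a coherently oriented cycle of two edges, with all groups equal and all $\theta_e$ the identity, and put the same atoroidal automorphism on both edges. This tuple is not independent. It is weakly independent by \eqref{eq-exp} and Proposition \ref{prop-stretch}.
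\end{rmk}

\section{Hyperbolic regluings}

We first deal with powers. The rest of the section proves Theorem \ref{thm-main}.

\begin{proof}[Proof of Theorem \ref{thm-powers}]
Let $B$ bound the factor by which the original maps $\theta_e$ change translation lengths. Apply Proposition \ref{prop-stretch} with $L=5B$ to a finite set of turns that represents all turns up to moves, and let $n_0$ work for each of them.

Consider an annulus over $[-1,1]$ in the reglued graph. We may assume that its middle turn $(e,u,e')$ lies in this finite set. Its outer widths are
\[l_{-1}=|\theta_e\phi_e^{n_e}p_0(k_0)|,\qquad l_1=|\theta_{e'}\phi_{e'}^{n_{e'}}q_0(k_0)|.\]
So $l_{-1}+l_1\ge5l_0$, and Proposition \ref{prop-flare}(3) holds with $m=1$.
\end{proof}

\noindent\textbf{The obstruction:}
From now on $\GG$ and $S$ are as in Theorem \ref{thm-main}.

\begin{lemma}\label{lem-nec}
If some regluing $\GG'$ of $\GG$ along $S$ is hyperbolic, then $\GG_S$ is hyperbolic.
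\end{lemma}

\begin{proof}
Each core $C_e$ is malnormal in $H_e$. So a turn $(e,u,e)$ of $\GG_S$ has $u\notin H_e$, and every turn of $\GG_S$ is a turn of $\GG'$. Every automorphism of $H_e$ sends each $c\in C_e$ to a conjugate of $c^{\pm1}$. Thus every annulus of $\GG_S$ is an annulus of $\GG'$ with the same widths. Condition (2) of Proposition \ref{prop-flare} therefore passes from $\GG'$ to $\GG_S$.
\end{proof}

\noindent\textbf{Choosing the regluing:}
Now suppose that $\Gamma=\pi_1(\GG_S)$ is hyperbolic. It is torsion-free. Removing from $S$ the edges with cyclic or trivial group does not change $\GG_S$, so we assume there are none. Write $C_e=\langle c_e\rangle$ with $\theta_e(c_e)=c_{\bar e}$.

Using a maximal tree, regard all vertex groups as subgroups of $\Gamma$. The maps $p_t$ and $q_t$, the maps $\theta_e$ for $e\notin S$, and the restrictions $\theta_e|_{C_e}$ for $e\in S$ are then all given by conjugations in $\Gamma$.

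A family of simple elements $a_e\in H_e$, one for each oriented edge $e\in S$, is in \emph{general position} if the following hold in $\Gamma$:
\begin{itemize}
\item[(G1)] no $a_e$ is a proper power;
\item[(G2)] no $a_e$ is commensurable with $a_{e'}$ for $e'\ne e$, or with any nontrivial $c_{e'}$.
\end{itemize}

Given such a family, pick one orientation $e$ of each edge of $S$. Take a group $H\cong H_e$, with $a,b,\alpha,\beta$ as in Proposition \ref{prop-twist}. Choose isomorphisms $\iota_e:H\to H_e$ and $\iota_{\bar e}:H\to H_{\bar e}$ with $\iota_e(a)=a_e$ and $\iota_{\bar e}(b)=a_{\bar e}$. Let $\GG(N)$ be the regluing along $S$ with gluing maps
\[\theta_{e,N}=\iota_{\bar e}\,\beta^N\alpha^{-N}\,\iota_e^{-1}.\]

\begin{prop}\label{prop-main}
If $\GG_S$ is hyperbolic and the $a_e$ are in general position, then $\GG(N)$ is hyperbolic for all large $N$.
\end{prop}

\begin{proof}
Suppose that $N_j\to\infty$ and that no $\GG(N_j)$ is hyperbolic. We will take a limit of annuli that fail to flare, and then decompose the limit into annuli of $\GG_S$.

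\smallskip
\emph{Step 1: a limit of annuli.}
By Proposition \ref{prop-flare}, $\GG(N_j)$ has an annulus $(k_i^j)_i$ over $[-j,j]$ with $|k_i^j|\le2|k_0^j|$ for all $i$. We take all turns from one finite set. After passing to a diagonal subsequence, there is a chain $t_i=(\bar e_i,u_i,e_{i+1})$ over $\Z$ such that, for each $i$, the $i$-th turn of the $j$-th annulus equals $t_i$ for all large $j$. After passing to a further subsequence,
\[\mu_i^j:=\eta_{k_i^j}/|k_0^j|\longrightarrow\mu_i\]
as currents on $K_i$, for every $i$. We have $\mu_0\ne0$ and $\sup_i\|\mu_i\|<\infty$.

At least one $e_i$ lies in $S$. Otherwise, for every $m$, the restriction of the $j$-th annulus to $[-m,m]$ would be an annulus of $\GG_S$ for large $j$. This would contradict Proposition \ref{prop-flare}(3) for $\GG_S$.

\smallskip
\emph{Step 2: the limit is rational.}
If $e_i\notin S$, the gluing map does not depend on $j$, so \eqref{eq-match} holds at $i$ by continuity.

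If $e_i=e\in S$, then $\theta_{e,N_j}$ sends $(q_{i-1})_*\mu^j_{i-1}$ to $(p_i)_*\mu_i^j$. When $e$ has the chosen orientation, apply Proposition \ref{prop-twist} to the currents $(\alpha^{-N_j}\iota_e^{-1}q_{i-1})_*\mu^j_{i-1}$. Otherwise exchange the two sides. In either case there are $r_i,s_i,s'_i\ge0$ with
\begin{equation}\label{eq-ends}
(q_{i-1})_*\mu_{i-1}=r_i\eta_{c_e}+s_i\eta_{a_e},\qquad
(p_i)_*\mu_i=r_i\eta_{c_{\bar e}}+s'_i\eta_{a_{\bar e}}.
\end{equation}
In particular $\mu_{i-1}$ and $\mu_i$ are rational. By \eqref{eq-match}, rationality passes in both directions across edges outside $S$. Hence every $\mu_i$ is rational.

\smallskip
\emph{Step 3: one commensurability class.}
Choose an atom $\ell_k$ of $\mu_0$. From every $\mu_i$, discard the atoms $\ell_g$ for which $g$ is not commensurable with $k$ in $\Gamma$. We keep the notation $\mu_i$. The maps that relate these currents are conjugations in $\Gamma$, and $c_e$ is conjugate to $c_{\bar e}$. So \eqref{eq-match} still holds when $e_i\notin S$, and \eqref{eq-ends} still holds when $e_i\in S$, with some coefficients replaced by zero. The sequence is still bounded, and $\mu_0\ne0$. There are two cases.
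\begin{itemize}
\item[(a)] The element $k$ is commensurable with no $a_e$. Then all $s_i$ and $s'_i$ vanish. So \eqref{eq-match} holds at every $i$, for the original maps $\theta_{e_i}$. Put $J=\Z$.
\item[(b)] The element $k$ is commensurable with some $a_e$. By (G2), this $e$ is unique and the core terms in \eqref{eq-ends} vanish. Let $J$ be the largest interval containing $0$ such that $e_i\notin S$ whenever $i-1,i\in J$.
\end{itemize}
In both cases Lemma \ref{lem-dec}, applied to $\GG$, decomposes the $\mu_i$ over any finite subinterval of $J$. In particular $\mu_i\ne0$ for all $i\in J$.

\smallskip
\emph{Step 4: $J$ is infinite.}
Suppose that $J=[m,n]$. Then we are in case (b), and $e_m,e_{n+1}\in S$. By \eqref{eq-ends} and the uniqueness of $e$, we have $\bar e_m=e=e_{n+1}$, and both $(p_m)_*\mu_m$ and $(q_n)_*\mu_n$ are multiples of $\eta_{a_e}$.

Take one annulus $(k_i)$ of the decomposition over $J$. Both $k_m$ and $q_n(k_n)$ are conjugate in $H_e$ to powers of $a_e$. After applying moves, there are $d,d'\ne0$ with
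\[k_m=a_e^d,\qquad\theta_{e_i}q_{i-1}(k_{i-1})=k_i\quad(m<i\le n),\qquad q_n(k_n)=a_e^{d'}.\]
The loop $u=u_me_{m+1}u_{m+1}\cdots e_nu_n$ is an element of $\Gamma$ satisfying $u^{-1}a_e^du=a_e^{d'}$. By (H1) and (G1), $u\in\langle a_e\rangle\le H_e$.

If $m=n$, this contradicts the fact that $(e,u_m,e)$ is a turn of $\GG$. If $m<n$, the word for $u$ uses only edges outside $S$, so it is reduced in $\GG_S$. The normal form theorem then gives $u\notin G_{o(e)}$, again a contradiction.

\smallskip
\emph{Step 5: $J$ cannot be infinite.}
Let $|\cdot|_\Gamma$ be translation length for a generating set of $\Gamma$ that contains those of the vertex groups. Then $0<|g|_\Gamma\le|g|$ for every nontrivial $g$ in a vertex group. For a rational current put
\[\mass\Bigl(\sum w_s\eta_{g_s}\Bigr)=\sum w_s|g_s|_\Gamma.\]
This is well defined, since $|\cdot|_\Gamma$ is homogeneous and invariant under conjugation. The relations of Step 3 show that $\mass(\mu_i)$ takes a single value $\kappa>0$ for all $i\in J$.

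Choose $[m,n]$ with $[m-1,n+1]\subset J$, and decompose $\mu_i=\sum_sw_s\eta_{k_i^s}$ over $[m,n]$. We claim that, up to moves, each $(k_i^s)_i$ is an annulus of $\GG_S$. In case (b) no edge of $S$ is involved, so this is clear.

In case (a), \eqref{eq-ends} shows that $k_i^s$ is conjugate in $H_{\bar e_i}$ into the core whenever $e_i\in S$. Likewise $q_i(k_i^s)$ is conjugate in $H_{e_{i+1}}$ into the core whenever $e_{i+1}\in S$. Moves put all these elements in the cores, and the turns then become turns of $\GG_S$. Conjugate elements of a core are equal, so the matching conditions hold in $\GG_S$. This proves the claim.

Now Proposition \ref{prop-flare}(2) for $\GG_S$ gives
\begin{align*}
(n-m+1)\,\kappa&\le\sum_sw_s\sum_{i=m}^n|k_i^s|
\le C\sum_sw_s\bigl(|k_m^s|+|k_n^s|\bigr)\\
&\le C'\bigl(\|\mu_m\|+\|\mu_n\|\bigr).
\end{align*}
The constant $C'$ does not depend on $m$ or $n$, because only finitely many turns occur in the chain. So the right side is bounded, and $J$ is finite. This contradicts Step 4.
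\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Necessity is Lemma \ref{lem-nec}. For sufficiency, Proposition \ref{prop-main} reduces us to finding a family in general position. In $H_e$, take two members $x,y$ of a free basis, or the two standard generators of one handle of the surface. They do not commute. Each $xy^k$ is the image of $x$ under an automorphism, and so is simple. Using Lemma \ref{lem-gen} in $\Gamma$, choose the elements $a_e=xy^k$ one after another so that (G1) and (G2) hold.

It remains to make $\phi_e=\theta_e^{-1}\theta_{e,N}$ hyperbolic when $C_e=1$. Its mapping torus is the result of our construction for a single loop with vertex and edge group $H_e$, using the isomorphisms $\iota_e$ and $\theta_e^{-1}\iota_{\bar e}$. For this loop the role of $\Gamma$ is played by $H_e*\Z$, and the twisting elements are $a_e$ and $\theta_e^{-1}(a_{\bar e})$. Lemma \ref{lem-gen} holds for all large exponents, so the choices above can be made with these pairs in general position as well. Proposition \ref{prop-main} then shows that $\phi_e$ is hyperbolic for large $N$.
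\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-free} and Corollary \ref{cor-ext}]
Finitely generated subgroups of free groups are quasiconvex. So Theorem \ref{thm-main} applies with $S$ the set of all edges, and $\GG_S=\GG_0$. A finite graph of torsion-free hyperbolic groups with cyclic edge groups is hyperbolic exactly when its fundamental group has no Baumslag--Solitar subgroup \cite{BF,BFadd}. This proves Theorem \ref{thm-free}.

For the corollary, take one vertex and $k+1$ loops, with all groups equal to $H$ and gluing maps $\phi_1,\dots,\phi_k,\mathrm{id}$. Let $S$ be the last loop. Then $\pi_1(\GG_S)=(H\rtimes F_k)*\Z$ is hyperbolic, and Theorem \ref{thm-main} applies.
\end{proof}

We close by noting that Theorem \ref{thm-main} fails if the vertex groups are allowed to have torsion. Amalgamate two copies of $F_3\times\Z/2$ along $F_3$, and let $S$ be the only edge. Then $\pi_1(\GG_S)$ is virtually free, but every regluing has fundamental group $F_3\times D_\infty$.

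\begin{thebibliography}{99}

\bibitem{Aj} S.~K.~Kiran Ajij, Hyperbolicity of multiple ascending HNN extensions of free groups, arXiv:2604.19154.

\bibitem{BF} M.~Bestvina and M.~Feighn, A combination theorem for negatively curved groups, \emph{J. Differential Geom.} 35 (1992), 85--101.

\bibitem{BFadd} M.~Bestvina and M.~Feighn, Addendum and correction to ``A combination theorem for negatively curved groups'', \emph{J. Differential Geom.} 43 (1996), 783--788.

\bibitem{BFH97} M.~Bestvina, M.~Feighn and M.~Handel, Laminations, trees, and irreducible automorphisms of free groups, \emph{Geom. Funct. Anal.} 7 (1997), 215--244.

\bibitem{BFH00} M.~Bestvina, M.~Feighn and M.~Handel, The Tits alternative for $\mathrm{Out}(F_n)$. I, \emph{Ann. of Math.} 151 (2000), 517--623.

\bibitem{Bo88} F.~Bonahon, The geometry of Teichm\"uller space via geodesic currents, \emph{Invent. Math.} 92 (1988), 139--162.

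\bibitem{Bo91} F.~Bonahon, Geodesic currents on negatively curved groups, in \emph{Arboreal group theory}, MSRI Publ. 19, Springer, 1991, 143--168.

\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Br} P.~Brinkmann, Hyperbolic automorphisms of free groups, \emph{Geom. Funct. Anal.} 10 (2000), 1071--1089.

\bibitem{CW} D.~Calegari and H.~Wilton, Random graphs of free groups contain surface subgroups, arXiv:1303.2700.

\bibitem{CP} M.~Clay and A.~Pettet, Twisting out fully irreducible automorphisms, \emph{Geom. Funct. Anal.} 20 (2010), 657--689.

\bibitem{DT} S.~Dowdall and S.~J.~Taylor, Hyperbolic extensions of free groups, \emph{Geom. Topol.} 22 (2018), 517--570.

\bibitem{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67, 1979.

\bibitem{Ge} S.~M.~Gersten, Cohomological lower bounds for isoperimetric functions on groups, \emph{Topology} 37 (1998), 1031--1072.

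\bibitem{GG} P.~Ghosh and F.~G\"ultepe, Geometry of extensions of free groups via automorphisms with fixed points on the complex of free factors, arXiv:2404.19058.

\bibitem{GM} P.~Ghosh and M.~Mj, Regluing graphs of free groups, arXiv:2011.01256.

\bibitem{GMRS} R.~Gitik, M.~Mitra, E.~Rips and M.~Sageev, Widths of subgroups, \emph{Trans. Amer. Math. Soc.} 350 (1998), 321--329.

\bibitem{KL} I.~Kapovich and M.~Lustig, Ping-pong and Outer space, \emph{J. Topol. Anal.} 2 (2010), 173--201.

\bibitem{Min} H.~Min, Hyperbolic graphs of surface groups, \emph{Algebr. Geom. Topol.} 11 (2011), 449--476.

\bibitem{Mos} L.~Mosher, A hyperbolic-by-hyperbolic hyperbolic group, \emph{Proc. Amer. Math. Soc.} 125 (1997), 3447--3455.

\bibitem{Ni} J.~Nielsen, Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden, \emph{Math. Ann.} 78 (1917), 385--397.

\bibitem{Ol} A.~Yu.~Ol'shanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, \emph{Internat. J. Algebra Comput.} 3 (1993), 365--409.

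\bibitem{Th} W.~P.~Thurston, On the geometry and dynamics of diffeomorphisms of surfaces, \emph{Bull. Amer. Math. Soc.} 19 (1988), 417--431.

\bibitem{Uy} C.~Uyanik, Hyperbolic extensions of free groups from atoroidal ping-pong, \emph{Algebr. Geom. Topol.} 19 (2019), 1385--1411.

\end{thebibliography}
\end{document}
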